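\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\supp}{\operatorname{supp}}

\title{Weighted hypergroup algebras as concrete operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alaghmandan and Samei gave sufficient conditions for a weighted hypergroup algebra to be Arens regular, injective, and isomorphic to an operator algebra. Their route to the last two properties passes through Grothendieck's inequality and Tonge's theorem on $2$-summing algebras. We give short proofs which need neither. The isomorphism onto an operator algebra is left convolution with respect to an explicit family of Hilbert norms, and it is bounded by the Cauchy--Schwarz inequality. Injectivity follows from an average over cube roots of unity, with Grothendieck's constant replaced by the smaller number $\sqrt{3/2}$. We also give brief proofs of the results on Arens regularity and on exponential weights.
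\end{abstract}

\section{Introduction}

The group algebra of an infinite group is not Arens regular, so it cannot be isomorphic to an \emph{operator algebra}, that is, to a closed subalgebra of $\cB(\cH)$ for a Hilbert space $\cH$. A weight can change this. Craw and Young \cite{CY} studied the weights which make a group algebra Arens regular. Varopoulos \cite{Va}, and later Lee, Samei, and Spronk \cite{LSS}, found weights which make it isomorphic to an operator algebra.

Alaghmandan and Samei \cite{AS} carried both theories over to a discrete hypergroup $H$ with a weight $\omega$. Their conditions concern the function $\Omega(x,y)=\omega(\delta_x*\delta_y)/(\omega(x)\omega(y))$. If $\Omega$ $0$-clusters strongly, then $\ell^1(H,\omega)$ is Arens regular \cite[Theorem~4.4]{AS}. If $\Omega$ is a Littlewood multiplier, then $\ell^1(H,\omega)$ is injective, with a norm estimate, and isomorphic to an operator algebra \cite[Theorem~5.2]{AS}. In this note we prove both theorems from the definitions, with no added hypothesis.

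Section~\ref{s:hypergroups} fixes the notation. In Section~\ref{s:Arens} we obtain Arens regularity (Theorem~\ref{t:Arens}) by applying one standard estimate twice.

Section~\ref{s:operator} contains the main simplification (Theorem~\ref{t:main}). The earlier proof uses Grothendieck's inequality to get injectivity, and then a theorem of Tonge \cite{To} to conclude that a suitable representation exists. We construct the representation directly, by adapting a renorming of Rota \cite{Ro}, and get explicit bounds for it and its inverse. Injectivity is then a separate matter. It needs only Littlewood's inequality \cite{Li}, for which we include a short proof. Exponential weights are treated in Subsection~\ref{ss:exponential}.

\section{Weighted discrete hypergroups}\label{s:hypergroups}

Throughout, $H$ is a discrete hypergroup \cite{Je} and the scalars are complex. We use only the following part of the axioms: $\ell^1(H)$ is a Banach algebra under a convolution $*$, it has an identity $\delta_e$, and each $\delta_x*\delta_y$ is a finitely supported probability measure.

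\begin{dfn}
A \emph{weight} is a function $\omega:H\to(0,\infty)$ satisfying
\[
\omega(\delta_x*\delta_y):=\sum_{t\in H}\omega(t)\,(\delta_x*\delta_y)(t)\leq\omega(x)\omega(y)\qquad(x,y\in H).
\]
The \emph{weighted hypergroup algebra} $\cA=\ell^1(H,\omega)$ is the convolution Banach algebra of all $f:H\to\mathbb{C}$ with $\norm{f}:=\sum_x|f(x)|\omega(x)<\infty$.
\end{dfn}

We work in the normalized basis $u_x:=\delta_x/\omega(x)$. Every $f\in\cA$ is a sum $f=\sum_xf_xu_x$, where $f_x=f(x)\omega(x)$, and
\[
\norm{f}_2:=\Big(\sum_x|f_x|^2\Big)^{1/2}\leq\sum_x|f_x|=\norm{f}.
\]
The map $\phi\mapsto(\phi(u_x))_{x\in H}$ is an isometry of $\cA^*$ onto $\ell^\infty(H)$. Because $\delta_x*\delta_y$ is a probability measure,
\begin{equation}\label{eq:Omega}
\Omega(x,y):=\frac{\omega(\delta_x*\delta_y)}{\omega(x)\omega(y)}=\norm{u_x*u_y}\in(0,1].
\end{equation}

\section{Arens regularity}\label{s:Arens}

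The group case of the result below is in Dales and Lau \cite[Theorem~8.8]{DL}. For hypergroups it was proved in \cite{AS} by approximating with nets and cutting a double sum into three parts. One can instead work directly in $\cA^{**}$.

For $\Phi,\Psi\in\cA^{**}$ and $\phi\in\cA^*$, the two \emph{Arens products} are given by
\begin{align*}
(\Phi\Box\Psi)(\phi)&=\Phi\big(f\mapsto\Psi(g\mapsto\phi(f*g))\big),\\
(\Phi\Diamond\Psi)(\phi)&=\Psi\big(g\mapsto\Phi(f\mapsto\phi(f*g))\big),
\end{align*}
and $\cA$ is \emph{Arens regular} if they are equal. Limits at infinity in $H$ are taken along complements of finite sets; for finite $H$ we read them as $0$. Let $c_0(H,1/\omega)^\perp$ be the annihilator in $\cA^{**}$ of $\{\phi\in\cA^*:\lim_{x\to\infty}\phi(u_x)=0\}$.

\begin{dfn}
The function $\Omega$ \emph{$0$-clusters strongly} if
\[
\lim_{x\to\infty}\limsup_{y\to\infty}\Omega(x,y)=\lim_{y\to\infty}\limsup_{x\to\infty}\Omega(x,y)=0.
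\]
\end{dfn}

\begin{theorem}[{\cite[Theorems~4.3 and 4.4]{AS}}]\label{t:Arens}
Each of the following statements implies the next.
\begin{enumerate}
\item[$(1)$] $\Omega$ $0$-clusters strongly.
\item[$(2)$] Both Arens products vanish on $c_0(H,1/\omega)^\perp\times c_0(H,1/\omega)^\perp$.
\item[$(3)$] $\cA$ is Arens regular.
\end{enumerate}
\end{theorem}

\begin{proof}
$(1)\Rightarrow(2)$. Let $\Phi,\Psi\in c_0(H,1/\omega)^\perp$. For $\psi\in\cA^*$, replacing finitely many of the values $\psi(u_x)$ by $0$ does not change $\Phi(\psi)$. Hence $|\Phi(\psi)|\leq\norm{\Phi}\limsup_{x\to\infty}|\psi(u_x)|$, and likewise for $\Psi$. These two estimates and (\ref{eq:Omega}) give
\[
|(\Phi\Box\Psi)(\phi)|\leq\norm{\Phi}\,\norm{\Psi}\,\norm{\phi}\,\limsup_{x\to\infty}\limsup_{y\to\infty}\Omega(x,y)=0.
\]
For $\Diamond$ the same bound holds with the limits in the other order.

$(2)\Rightarrow(3)$. Since $c_0(H)^*=\ell^1(H)$, we have $\cA^{**}=\cA\oplus c_0(H,1/\omega)^\perp$. By their definitions, the two products agree when one factor is in $\cA$. By $(2)$, they agree when both factors are in the second summand.
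\end{proof}

\section{Isomorphism to operator algebras}\label{s:operator}

The algebra $\cA$ is \emph{injective} if $\m(f\otimes g)=f*g$ defines a bounded operator from the injective tensor product $\cA\otimes_\epsilon\cA$ to $\cA$. Its norm is then written $\norm{\m}_\epsilon$. Here $\norm{t}_\epsilon$ is the supremum of $|(\phi\otimes\psi)(t)|$ over $\phi,\psi$ in the unit ball of $\cA^*$.

Varopoulos \cite{Va} proved that $\ell^1(\mathbb{Z},(1+|n|)^\alpha)$ is injective for $\alpha>1/2$. The extensions to groups \cite{LSS} and to hypergroups \cite{AS} rest on the following notion.

\begin{dfn}
A function $\Theta:H\times H\to\mathbb{C}$ is a \emph{Littlewood multiplier}, written $\Theta\in T^2(H)$, if
\[
\norm{\Theta}_{T^2(H)}:=\inf_{\Theta=\Theta_1+\Theta_2}\bigg\{\sup_y\Big(\sum_x|\Theta_1(x,y)|^2\Big)^{1/2}+\sup_x\Big(\sum_y|\Theta_2(x,y)|^2\Big)^{1/2}\bigg\}<\infty.
\]
\end{dfn}

Both papers reach an operator algebra through Tonge's theorem that every $2$-summing algebra is isomorphic to one (\cite{To}, \cite[Theorem~18.19]{DJT}). In related work on Orlicz algebras, \"Oztop, Samei, and Shepelska \cite{OSS} decompose the convolution and then apply an abstract characterization of operator algebras. We also decompose the convolution, but use the pieces to build the Hilbert space.

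The next theorem contains \cite[Theorem~5.2]{AS}. In it $K_G$ is Grothendieck's constant.

\begin{theorem}\label{t:main}
Let $\omega$ be a weight on a discrete hypergroup $H$, and suppose that $\Omega\in T^2(H)$.
\begin{enumerate}
\item[\rm(i)] $\cA=\ell^1(H,\omega)$ is isomorphic to an operator algebra. More precisely, for each $M>\norm{\Omega}_{T^2(H)}$ there are a Hilbert space $\cH$ and a unital homomorphism $\pi:\cA\to\cB(\cH)$ with
\[
\frac{\norm{f}}{2\omega(e)}\leq\norm{\pi(f)}\leq2M\norm{f}\qquad(f\in\cA).
\]
\item[\rm(ii)] $\cA$ is injective, and $\norm{\m}_\epsilon\leq\sqrt{3/2}\,\norm{\Omega}_{T^2(H)}\leq K_G\norm{\Omega}_{T^2(H)}$.
\end{enumerate}
\end{theorem}

For both parts, fix $M>\norm{\Omega}_{T^2(H)}$. Choose a decomposition $\Omega=\Omega_1+\Omega_2$ and numbers $a,b>0$ such that $a+b=M$ and
\begin{equation}\label{eq:ab}
\sup_y\sum_x|\Omega_1(x,y)|^2\leq a^2,\qquad\sup_x\sum_y|\Omega_2(x,y)|^2\leq b^2.
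\end{equation}

The norm (\ref{eq:norm}) below is modelled on Rota's norm $(\sum_n\norm{T^n\xi}^2)^{1/2}$ from \cite{Ro}. Replacing powers by words is familiar from the model theory of noncommuting operators \cite{Bu,Po}. The additional observation is that only one piece of the convolution needs this treatment. The other piece is bounded from $\norm{\cdot}_2$ to $\norm{\cdot}$, and hence for every norm between the two.

\begin{proof}[Proof of Theorem~\ref{t:main}\,{\rm(i)}]
By (\ref{eq:Omega}), $v_{xy}:=(u_x*u_y)/\Omega(x,y)$ is a unit vector of $\cA$. For $g\in\cA$ write $u_x*g=S_xg+R_xg$, where
\[
S_xg:=\sum_y\Omega_1(x,y)g_yv_{xy},\qquad R_xg:=\sum_y\Omega_2(x,y)g_yv_{xy}.
\]
The Cauchy--Schwarz inequality and (\ref{eq:ab}) give
\begin{equation}\label{eq:SR}
\sum_x\norm{S_xg}^2\leq\sum_x\norm{g}\sum_y|\Omega_1(x,y)|^2|g_y|\leq a^2\norm{g}^2,\qquad\norm{R_xg}\leq b\norm{g}_2.
\end{equation}
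For a word $w=(x_1,\ldots,x_n)\in H^n$ of length $|w|=n\geq0$, put $S_w=S_{x_1}\cdots S_{x_n}$; the empty word gives the identity operator. Iterating (\ref{eq:SR}), we get $\sum_{|w|=n}\norm{S_wg}^2\leq a^{2n}\norm{g}^2$.

For $\phi$ in the unit ball of $\cA^*$, define
\begin{equation}\label{eq:norm}
\norm{g}_\phi^2:=\sum_w(2a^2)^{-|w|}\Big(|\phi(S_wg)|^2+\norm{S_wg}_2^2\Big),
\end{equation}
the sum being over all words. The words of length $n$ contribute at most $2^{1-n}\norm{g}^2$, and the empty word contributes $|\phi(g)|^2+\norm{g}_2^2$. Thus
\begin{equation}\label{eq:between}
\max\{|\phi(g)|,\norm{g}_2\}\leq\norm{g}_\phi\leq2\norm{g}.
\end{equation}
The norm $\norm{\cdot}_\phi$ comes from an inner product, since (\ref{eq:norm}) is a sum of squared moduli of linear functionals.

The series for $\norm{S_xg}_\phi^2$ is $2a^2$ times the part of (\ref{eq:norm}) indexed by the words ending in $x$. Hence $\norm{S_xg}_\phi\leq\sqrt2\,a\norm{g}_\phi$. By (\ref{eq:SR}) and (\ref{eq:between}),
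\[
\norm{R_xg}_\phi\leq2\norm{R_xg}\leq2b\norm{g}_2\leq2b\norm{g}_\phi.
\]
Adding, we get $\norm{u_x*g}_\phi\leq2M\norm{g}_\phi$. The series $f*g=\sum_xf_x\,u_x*g$ converges in $\cA$, and hence for $\norm{\cdot}_\phi$, so
\[
\norm{f*g}_\phi\leq2M\norm{f}\,\norm{g}_\phi\qquad(f,g\in\cA).
\]

Left convolution therefore extends to a unital representation $\pi_\phi$, of norm at most $2M$, on the Hilbert space completion of $(\cA,\norm{\cdot}_\phi)$. By (\ref{eq:between}),
\[
|\phi(f)|\leq\norm{f}_\phi=\norm{\pi_\phi(f)\delta_e}_\phi\leq2\omega(e)\norm{\pi_\phi(f)}.
\]
Taking the supremum over $\phi$ shows that $\pi:=\bigoplus_\phi\pi_\phi$ satisfies the stated bounds. In particular, $\pi$ is one-to-one and has closed range.
\end{proof}

For part (ii) we use a Khintchine inequality over roots of unity; see \cite{Bl,CNS} for inequalities of this kind. The proof adapts the spectral argument of Lata{\l}a and Oleszkiewicz \cite{LO} for random signs.

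\begin{lemma}\label{l:roots}
Let $z_1,\ldots,z_n$ be independent and uniformly distributed on $\{1,\zeta,\zeta^2\}$, where $\zeta=\exp(2\pi i/3)$. For all $c_1,\ldots,c_n\in\mathbb{C}$,
\[
\Big(\sum_j|c_j|^2\Big)^{1/2}\leq\sqrt{3/2}\;\E\Big|\sum_jc_jz_j\Big|.
\]
\end{lemma}

\begin{proof}
Put $X(z)=|\sum_jc_jz_j|$, so that $\E X^2=\sum_j|c_j|^2$. Let $\E_j$ denote the average over $z_j$ alone. When only $z_j$ varies, $X$ takes three values $p\leq q\leq r$, and $r-p\leq\sqrt3\,|c_j|$ by the triangle inequality. Their variance is
\[
\tfrac19\big((q-p)^2+(r-q)^2+(r-p)^2\big)\leq\tfrac29(r-p)^2\leq\tfrac23|c_j|^2.
\]
Hence $\E(X-\E_jX)^2\leq\frac23|c_j|^2$.

Expand $X=\sum_k\widehat X(k)z^k$ in the orthonormal basis $z^k=z_1^{k_1}\cdots z_n^{k_n}$, $k\in\{0,1,2\}^n$. Since $X(\zeta z)=X(z)$, the coefficient $\widehat X(k)$ vanishes whenever $k$ has exactly one nonzero entry. By Parseval's identity,
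\begin{align*}
2\big(\E X^2-(\E X)^2\big)=2\sum_{k\neq0}|\widehat X(k)|^2
&\leq\sum_j\sum_{k:\,k_j\neq0}|\widehat X(k)|^2\\
&=\sum_j\E(X-\E_jX)^2\leq\tfrac23\,\E X^2.
\end{align*}
Thus $\E X^2\leq\frac32(\E X)^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}\,{\rm(ii)}]
It suffices to bound $\m$ on the finite sums $t=\sum_{x,y}t_{xy}\,u_x\otimes u_y$, which are dense in $\cA\otimes_\epsilon\cA$. By the definition of the injective norm, $\sum_y|\sum_xt_{xy}z_x|\leq\norm{t}_\epsilon$ whenever all $|z_x|=1$. Averaging over cube roots of unity and applying Lemma~\ref{l:roots}, we obtain Littlewood's inequality in the form
\begin{equation}\label{eq:Littlewood}
\sum_y\Big(\sum_x|t_{xy}|^2\Big)^{1/2}\leq\sqrt{3/2}\,\norm{t}_\epsilon.
\end{equation}
The same holds with the roles of $x$ and $y$ exchanged. By (\ref{eq:Omega}), (\ref{eq:ab}), and the Cauchy--Schwarz inequality,
\begin{align*}
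\norm{\m(t)}\leq\sum_{x,y}|t_{xy}|\,\Omega(x,y)
&\leq a\sum_y\Big(\sum_x|t_{xy}|^2\Big)^{1/2}+b\sum_x\Big(\sum_y|t_{xy}|^2\Big)^{1/2}\\
&\leq\sqrt{3/2}\,M\norm{t}_\epsilon.
\end{align*}
Now let $M$ decrease to $\norm{\Omega}_{T^2(H)}$. Finally, $\sqrt{3/2}<4/\pi\leq K_G$ by Grothendieck's lower bound for his constant (see \cite[Section~4]{Pi}).
\end{proof}

\begin{rem}
The bound $K_G\geq4/\pi$ is the only result quoted in the proof, and it serves only to compare constants. Even this can be avoided. Pairing the standard basis of $\ell^2(H)$ with the normalized columns of $(t_{xy})$ shows that (\ref{eq:Littlewood}) holds with the constant $K_G$, by the definition of $K_G$. The best constant in (\ref{eq:Littlewood}) is known to be $2/\sqrt\pi$, by a much harder theorem of Sawa \cite{Sa} (see \cite{CNS}), and it may replace $\sqrt{3/2}$ in (ii).
\end{rem}

\begin{rem}
It is pointed out in \cite{AS}, following \cite[Theorem~2.8]{LSS}, that injectivity of $\ell^1(H,\omega)$ is equivalent to isomorphism to an operator algebra. We have used neither direction of this fact, since each property was derived directly from $\Omega\in T^2(H)$.
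\end{rem}

In applications one usually has $\Omega(x,y)\leq h(x)+h(y)$ for a positive $h\in\ell^2(H)$. Splitting $\Omega(x,y)$ in the ratio $h(x):h(y)$ then gives
\begin{equation}\label{eq:h}
\norm{\Omega}_{T^2(H)}\leq2\norm{h}_{\ell^2(H)}.
\end{equation}
This covers the weakly additive weights of \cite[Corollary~5.4]{AS}.

\begin{corollary}
Suppose that $\omega(\delta_x*\delta_y)\leq C(\omega(x)+\omega(y))$ for all $x,y\in H$, and that $1/\omega\in\ell^2(H)$. Then $\ell^1(H,\omega)$ is isomorphic to an operator algebra and is injective, with $\norm{\m}_\epsilon\leq\sqrt6\,C\norm{1/\omega}_{\ell^2(H)}$.
\end{corollary}

\begin{proof}
Take $h=C/\omega$ in (\ref{eq:h}) and apply Theorem~\ref{t:main}.
\end{proof}

\subsection{Exponential weights}\label{ss:exponential}

Let $H=\bigcup_{n\geq1}F^{*n}$ for a finite symmetric set $F$, where $F^{*n}$ is the union of the supports of $\delta_{x_1}*\cdots*\delta_{x_n}$ with $x_i\in F$. Put $\tau(e)=0$ and $\tau(x)=\min\{n:x\in F^{*n}\}$ for $x\neq e$. Then $\tau(t)\leq\tau(x)+\tau(y)$ for $t\in\supp(\delta_x*\delta_y)$. Hence $\sigma_{\alpha,C}:=\exp(C\tau^\alpha)$ is a weight for $0<\alpha<1$ and $C>0$.

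In \cite{LSS,AS} these weights are handled by a technical comparison with polynomial weights. It is quicker to apply (\ref{eq:h}) directly. Bounds of the form $h(x)+h(y)$ for such weights on groups appear in \cite{OS}.

\begin{corollary}[{\cite[Theorem~5.11]{AS}}]
If $|F^{*n}|\leq Dn^d$ for some $d,D>0$ and all $n\geq1$, then $\ell^1(H,\sigma_{\alpha,C})$ is injective and isomorphic to an operator algebra.
\end{corollary}

\begin{proof}
For $0<s\leq r$, concavity gives $(r+s)^\alpha\leq r^\alpha+\alpha sr^{\alpha-1}\leq r^\alpha+\alpha s^\alpha$. The resulting inequality also holds for $s=0$. Let $s$ and $r$ be the smaller and the larger of $\tau(x),\tau(y)$, and put $h=\exp(-C(1-\alpha)\tau^\alpha)$. Then
\[
\Omega(x,y)\leq\exp\big(C((r+s)^\alpha-r^\alpha-s^\alpha)\big)\leq\exp\big(-C(1-\alpha)s^\alpha\big)\leq h(x)+h(y).
\]
Moreover, $\sum_xh(x)^2\leq1+\sum_{n\geq1}Dn^d\exp(-2C(1-\alpha)n^\alpha)<\infty$. So (\ref{eq:h}) and Theorem~\ref{t:main} apply.
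\end{proof}

{\footnotesize
\begin{thebibliography}{99}

\bibitem{AS}
M.~Alaghmandan and E.~Samei.
\newblock Weighted discrete hypergroups.
\newblock arXiv:1407.4462.

\bibitem{Bl}
R.~Blei.
\newblock {\em Analysis in integer and fractional dimensions}.
\newblock Cambridge University Press, 2001.

\bibitem{Bu}
J.~W. Bunce.
\newblock Models for $n$-tuples of noncommuting operators.
\newblock {\em J. Funct. Anal.}, 57:21--30, 1984.

\bibitem{CNS}
N.~Caro-Montoya, D.~N\'u\~nez-Alarc\'on, and D.~Serrano-Rodr\'iguez.
\newblock The sharp constants in the real anisotropic Littlewood's $4/3$ inequality and applications.
\newblock arXiv:2407.06804.

\bibitem{CY}
I.~G. Craw and N.~J. Young.
\newblock Regularity of multiplication in weighted group and semigroup algebras.
\newblock {\em Quart. J. Math. Oxford Ser. (2)}, 25:351--358, 1974.

\bibitem{DL}
H.~G. Dales and A.~T.-M. Lau.
\newblock The second duals of Beurling algebras.
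\newblock {\em Mem. Amer. Math. Soc.}, 177(836), 2005.

\bibitem{DJT}
J.~Diestel, H.~Jarchow, and A.~Tonge.
\newblock {\em Absolutely summing operators}.
\newblock Cambridge University Press, 1995.

\bibitem{Je}
R.~I. Jewett.
\newblock Spaces with an abstract convolution of measures.
\newblock {\em Advances in Math.}, 18:1--101, 1975.

\bibitem{LO}
R.~Lata{\l}a and K.~Oleszkiewicz.
\newblock On the best constant in the Khinchin--Kahane inequality.
\newblock {\em Studia Math.}, 109:101--104, 1994.

\bibitem{LSS}
H.~H. Lee, E.~Samei, and N.~Spronk.
\newblock Some weighted group algebras are operator algebras.
\newblock {\em Proc. Edinb. Math. Soc. (2)}, 58:499--519, 2015.

\bibitem{Li}
J.~E. Littlewood.
\newblock On bounded bilinear forms in an infinite number of variables.
\newblock {\em Quart. J. Math. Oxford Ser.}, 1:164--174, 1930.

\bibitem{OS}
S.~\"Oztop and E.~Samei.
\newblock Twisted Orlicz algebras, I and II.
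\newblock arXiv:1711.06755 and arXiv:1704.02350.

\bibitem{OSS}
S.~\"Oztop, E.~Samei, and V.~Shepelska.
\newblock Twisted Orlicz algebras and complete isomorphism to operator algebras.
\newblock arXiv:1805.02503.

\bibitem{Pi}
G.~Pisier.
\newblock Grothendieck's theorem, past and present.
\newblock {\em Bull. Amer. Math. Soc. (N.S.)}, 49:237--323, 2012.

\bibitem{Po}
G.~Popescu.
\newblock Models for infinite sequences of noncommuting operators.
\newblock {\em Acta Sci. Math. (Szeged)}, 53:355--368, 1989.

\bibitem{Ro}
G.-C. Rota.
\newblock On models for linear operators.
\newblock {\em Comm. Pure Appl. Math.}, 13:469--472, 1960.

\bibitem{Sa}
J.~Sawa.
\newblock The best constant in the Khintchine inequality for complex Steinhaus variables, the case $p=1$.
\newblock {\em Studia Math.}, 81:107--126, 1985.

\bibitem{To}
A.~Tonge.
\newblock Banach algebras and absolutely summing operators.
\newblock {\em Math. Proc. Cambridge Philos. Soc.}, 80:465--473, 1976.

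\bibitem{Va}
N.~Th. Varopoulos.
\newblock Sur les quotients des alg\`ebres uniformes.
\newblock {\em C. R. Acad. Sci. Paris S\'er. A-B}, 274:A1344--A1346, 1972.

\end{thebibliography}
}

\end{document}
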